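\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obstruction}[theorem]{Obstruction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eg}{\widetilde g_4}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Equivariant genus of amphichiral knots]{The equivariant slice genus of strongly negative amphichiral knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equivariant concordance, amphichiral knots, correction terms.}

\begin{abstract}
We prove that the equivariant 4-genus is unbounded on strongly negative amphichiral ribbon knots, even in the topological category. Using Heegaard Floer correction terms we also find such ribbon knots which are equivariantly slice topologically but not smoothly. Finally, we show that the equivariant connected sum is not commutative up to equivariant isotopy, which answers the first part of a question of Boyle and Chen.
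\end{abstract}
\maketitle

\section{Introduction}

A knot $K\subset S^3$ is {\sl strongly negative amphichiral} if it comes with a smooth involution $\rho$ of $(S^3,K)$ having exactly two fixed points, both on $K$. Such an involution reverses the orientations of $S^3$ and of $K$. For brevity we call these knots {\sl symmetric}. The {\sl equivariant 4-genus} $\eg(K)$ is the least genus of a smooth connected orientable surface in $B^4$ which has boundary $K$ and is invariant under some smooth involution extending $\rho$. If $\eg(K)=0$ then $K$ is {\sl equivariantly slice}. Locally flat surfaces and locally linear involutions give the topological versions of these notions.

The ordinary 4-genus satisfies $g_4\le\eg$, and our main concern is whether $g_4$ also controls $\eg$ from above. Boyle and Issa \cite{BI2} found slice symmetric knots which are not equivariantly slice. Their obstructions apply only to disks, and to our knowledge no symmetric knot with $\eg-g_4\ge2$ was known, nor any non-slice one with $\eg\ne g_4$.

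\begin{theorem}\label{genus}
For every $n\ge1$ there is a symmetric ribbon knot $K$ with
$$n\le \eg(K)\le 2n.$$
The lower bound holds for the genus of every locally flat connected orientable surface $F\subset B^4$ bounded by $K$ such that $\rho$ extends to a homeomorphism of $(B^4,F)$. There is also a symmetric knot with $g_4=1$ satisfying the same bounds.
\end{theorem}

\begin{remark}
The ribbon knots in theorem \ref{genus} carry a second symmetry for which they are equivariantly slice. Thus two symmetries of one knot can have equivariant genera arbitrarily far apart.
\end{remark}

Boyle and Chen \cite{BC2} proved that symmetric knots with Alexander polynomial one are topologically equivariantly slice. In discussing their Question 1.4 they raise the problem of separating the two categories. We do this with knots that are smoothly slice, so that the difference is due to the symmetry alone. Our examples have nontrivial Alexander polynomial.

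\begin{theorem}\label{smooth}
There are infinitely many symmetric ribbon knots which are topologically, but not smoothly, equivariantly slice. They can be chosen so that the same is true of every nonempty equivariant connected sum of distinct members of the family.
\end{theorem}

The equivariant connected sum $K\cdot L$ and the concordance inverse $K^*$ are recalled in section \ref{background}. Boyle and Chen \cite[\S1.2]{BC1} ask whether this sum is commutative, either up to equivariant isotopy or up to equivariant concordance. Call a slice disk $D$ for $K$ {\sl homology ribbon} if the Alexander module of $K$ maps onto that of $B^4\setminus D$. Ribbon disks and homotopy ribbon disks have this property.

\begin{theorem}\label{free}
There are symmetric knots $P_1,P_2,\dots$ such that no nonempty reduced word in the $P_n$ and their inverses $P_n^*$ bounds a smooth equivariant homology ribbon disk. In particular $P_1\cdot P_2$ and $P_2\cdot P_1$ are not equivariantly isotopic.
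\end{theorem}

\begin{remark}
Theorem \ref{free} does not settle the concordance part of the question, because we cannot remove the hypothesis on the disk. It does give an alternative. Either the equivariant concordance group contains a free group of infinite rank, or some equivariantly slice symmetric knot bounds no equivariant ribbon disk.
\end{remark}

More is known about symmetries which preserve the orientation of $S^3$. For periodic knots $\eg-g_4$ is unbounded by \cite{BI1}. Slice strongly invertible knots of large equivariant genus were found by Dai, Mallick and Stoffregen \cite{DMS} in the smooth category, and by Miller and Powell \cite{MP} in the topological one. Di Prisa \cite{DP} showed that the concordance group of strongly invertible knots is not abelian.

Symmetric knots are harder to handle because every real valued additive concordance invariant vanishes on them. Two non-equivariant results overcome this, and we build on both. Miller \cite{Mi} showed that $g_4$ is unbounded on symmetric knots, by applying Gilmer's form \cite{Gi} of the Casson--Gordon obstruction \cite{CG} to sums of satellites of the figure-eight knot. Hedden, Kim and Livingston \cite{HKL} found topologically slice knots of smooth concordance order two. They used the vanishing of correction terms on a metabolizer, which is due to Ozsv\'ath and Szab\'o \cite{OS} and was applied to torsion questions by Jabuka and Naik \cite{JN}.

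We add to these knots their reverses. The result is ribbon, so the invariants of the two halves cancel on some metabolizer. But $\rho$ acts on the two halves with different eigenvalues. An invariant metabolizer therefore splits, and no such cancellation can take place on it.

Section \ref{background} reviews symmetric knots and twisted homology, and contains nothing new. Section \ref{obstructions} derives three obstructions. Section \ref{examples} constructs the examples and calculates their invariants, and section \ref{proofs} proves the theorems.

\section{Symmetric knots and their covers}\label{background}

\subsection{Equivariant sums}
As in \cite{BC1}, a symmetric knot is oriented and its two fixed points are ordered. The sum $K\cdot L$ is the connected sum formed equivariantly at the second fixed point of $K$ and the first fixed point of $L$. Boundary connected sum shows that $\eg(K\cdot L)\le\eg(K)+\eg(L)$.

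Let $rK$ be $K$ with its string orientation reversed, and let $K^*$ be $K$ with the order of the fixed points reversed. Note that $(K\cdot L)^*=L^*\cdot K^*$. Remove an invariant ball about the second fixed point from $(S^3,K)$ and take the product with an interval. This gives an equivariant homology ribbon disk. Its boundary is $K\cdot K^*$, since $\rho$ identifies $K$ with its reversed mirror image $-K$.

\subsection{The quotient of the exterior}\label{quotient}
The involution acts freely on the exterior of $K$, with quotient $Q_K$ (see \cite{HK,BC1}). The meridians at the first and second fixed points double cover oriented loops $a$ and $b$. The boundary $\partial Q_K$ is a Klein bottle with group $\langle a,b\mid a^2=b^2\rangle$, in which $a^2$ is a meridian and $ab^{-1}$ is a longitude.

The double cover of the pair $(Q_K,a)$ has an acyclic chain complex of free $\Z[\Z/2]$-modules, so $(Q_K,a)$ is acyclic too. Thus $Q_K$ is a homology circle. Write $\pi=\pi_1(Q_K)$ and let $\varepsilon\colon\pi\to\Z$ be the abelianization, with $\varepsilon(a)=\varepsilon(b)=1$. The orientation character is $(-1)^\varepsilon$.

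The group $\A(K)=\pi'/\pi''$ is a $\Z[t^{\pm1}]$-module, with $t$ acting as conjugation by $a$. It is the Alexander module of $K$, whose usual variable is $t^2$. So the double branched cover $Y_K$ has
$$H_1(Y_K)=\A(K)/(t^2+1),$$
and the two lifts of $\rho$ act on this group by $\pm t$. The manifold $Q_{K\cdot L}$ is the union of $Q_K$ and $Q_L$ along a M\"obius band with core $b_K=a_L$. Hence $\A(K\cdot L)=\A(K)\oplus\A(L)$. Passing to $K^*$ does not change $\A(K)$. Passing to $rK$ replaces $t$ by $t^{-1}$, and therefore
\begin{equation}\label{reversal}
\text{reversal changes the action of $t$ on $H_1(Y_K)$ by a sign.}
\end{equation}

Now let $D$ be a smooth equivariant slice disk. By Smith theory the fixed set in $B^4$ is an arc. It lies in $D$, since the involution reverses the orientation of $D$ and so fixes an arc there. The exterior of $D$ thus has a free quotient $X$. As before, $X$ is a homology circle with orientation character $(-1)^\varepsilon$. Its boundary is the union of $Q_K$ and a solid Klein bottle in which $a$ and $b$ are homotopic to the core.

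\subsection{Twisted homology}
Let $Z$ be a finite connected complex with an epimorphism $\varepsilon\colon\pi_1(Z)\to\Z$. For a finite dimensional representation $U$ of $\pi_1(Z)$ over a field $\Bbbk$, put $U_t=U\otimes\Bbbk[t^{\pm1}]$, with $g$ acting as $g\otimes t^{\varepsilon(g)}$. The next lemma goes back to \cite{CG}; see also \cite{FP}.

\begin{lemma}\label{torsion}
Suppose that $\Bbbk$ has characteristic zero and that $U$ factors through a homomorphism $\beta$ to a finite group $\Gamma$, with $\beta(\ker\varepsilon)$ a $p$-group. If $H_i(Z;\F_p[t^{\pm1}])$ is a torsion module, then so is $H_i(Z;U_t)$.
\end{lemma}

\begin{proof}
Let $Z'$ be the cover belonging to $\ker\beta\cap\ker\varepsilon$. It is a regular $p$-group cover of the infinite cyclic cover of $Z$. The mod $p$ group ring of a $p$-group has a filtration with trivial quotients, so $H_i(Z';\F_p)$ is finite dimensional.

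The space $Z'$ is also an infinite cyclic cover of a finite complex, say with deck generator $T$. The ranks of its boundary matrices over $\Q(T)$ are at least those over $\F_p(T)$. Hence $H_i(Z';\Q)$ is finite dimensional. Finally, $U_t$ is a summand of a finite sum of copies of $\Bbbk[\Gamma\times\Z]$, and this module is free of finite rank over the group ring of the image of $\beta\times\varepsilon$. So $H_i(Z;U_t)$ is finite dimensional over $\Bbbk$.
\end{proof}

By the Milnor exact sequence, the hypothesis on $H_i$ holds for $i=1$ if $H_1(Z)=\Z$, and for all $i$ if $Z$ is a homology circle.

For a prime $\p$ of $\Bbbk[t^{\pm1}]$, let $\len_\p$ denote the length of a module after localization at $\p$, and put $\eu_\p(Z)=\sum(-1)^i\len_\p H_i(Z;U_t)$. Suppose that $\Bbbk$ has an involution, possibly trivial, and extend it by $t^*=-t^{-1}$. Let $X$ be as in section \ref{quotient}, and let $U$ carry an invariant nonsingular hermitian form. The dual of $U_t$, twisted by the orientation character, is then the conjugate of $U_t$ under $*$. If $H_*(X;U_t)$ is torsion and $\p^*=\p$, Poincar\'e duality and universal coefficients give
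\begin{equation}\label{duality}
\len_\p H_i(X,\partial X;U_t)=\len_\p H_{3-i}(X;U_t),\qquad\text{so}\qquad \eu_\p(\partial X)=2\eu_\p(X).
\end{equation}

\section{The equivariant obstructions}\label{obstructions}

\subsection{Signatures}\label{signatures}
Let $F$ be a locally flat connected orientable surface of genus $g$ bounded by $K$, and assume that $\rho$ extends to a homeomorphism of $(B^4,F)$. The double branched cover $W$ of $F$ has finite $H_1(W)$ and $b_2(W)=2g$. The homeomorphism lifts to $W$. As observed for disks in \cite{BI2}, it follows that
$$\M=\ker\big(H_1(Y_K)\to H_1(W)\big)$$
is invariant under $t$. We now follow Gilmer's argument \cite{Gi}, keeping track of this action.

Assume that $H_1(Y_K)$ is an $\F_5$-vector space of dimension greater than $2g$. Then $\M\ne H_1(Y_K)$. Otherwise $H^2(W)\to H^2(Y_K)$ would be onto by duality, and it would vanish on the torsion subgroup $\mathrm{Ext}(H_1(W),\Z)$. The group $H^2(Y_K)$ would then be generated by $2g$ elements.

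So the characters of $H_1(Y_K)$ vanishing on $\M$ form a nonzero $t$-invariant vector space. Since $t^2+1=(t-2)(t+2)$ over $\F_5$, this space contains an eigenvector $\chi\ne0$. View $\chi$ as taking values in $U(1)$ and extend it to a character $\psi$ of $H_1(W)$ of order a power of 5. The deck transformation acts on $H_1(W)$ by $-1$ and fixes $F$, so $\psi$ is trivial on $H_1(F)$.

Let $Z\subset W$ be the exterior of the branch surface, and let $\phi\colon H_1(Z)\to\Z$ be half of the linking number of the projected curve with $F$. Fix a transcendental $z\in U(1)$ once and for all, and set $\theta=\psi z^\phi$. The boundary of $Z$ is the union of the double cover of the knot exterior with $F\times S^1$. We choose the framing so that $\phi$ vanishes on $F\times\{1\}$. The pair $(\partial Z,\theta)$ then depends only on $K$, $\chi$ and $g$, and it makes sense for any such triple. Let $\sigma_g(K,\chi)$ be its Atiyah--Patodi--Singer invariant \cite{APS}, so that
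$$\sigma_g(K,\chi)=\sign(Z;\theta)-\sign(Z).$$
As is standard, this formula also holds for topological 4-manifolds.

The intersection form of $Z$ is pulled back from $W$, so $|\sign(Z)|\le2g$. Since $z$ is transcendental, lemma \ref{torsion} gives $H_1(Z;\theta^{\pm1})=0$. The character $\theta$ is nontrivial on $\partial Z$, so $H_0(Z;\theta)=0$ and $H_3(Z;\theta)\cong H^1(Z,\partial Z;\theta)$ injects into $H^1(Z;\theta)=0$. Hence $\dim H_2(Z;\theta)$ equals the Euler characteristic of $Z$, which is $4g$. This proves:

\begin{obstruction}\label{obsig}
Let $F$ be as above, and let $H_1(Y_K)$ be an $\F_5$-vector space of dimension greater than $2g$. Then some nontrivial character $\chi$ of $H_1(Y_K)$ is an eigenvector of $t$ and satisfies $|\sigma_g(K,\chi)|\le6g$.
\end{obstruction}

\subsection{Correction terms}
Since $H_1(Y_K)$ has odd order, the Poincar\'e dual of $c_1$ identifies it with the set of spin$^c$ structures on $Y_K$. If $F$ is a smooth disk, then $\M$ is a metabolizer of the linking form and the correction terms $d(Y_K,\cdot)$ vanish on $\M$. Correction terms add under connected sum and change sign with the orientation \cite{OS}; compare \cite[\S\S2--3]{JN}.

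Let $K=K'\cdot K''$, and suppose that some polynomial in $t$ acts as the identity on $H_1(Y_{K'})$ and as zero on $H_1(Y_{K''})$. Being $t$-invariant, $\M$ splits as $\M'\oplus\M''$, and each summand is a metabolizer. The manifold $Y_{K''}$ has an orientation reversing diffeomorphism, so $d(Y_{K''},0)=0$. Evaluating $d$ on $\M'\oplus0$ gives:

\begin{obstruction}\label{obd}
If $K'\cdot K''$ is as above and is smoothly equivariantly slice, then $d(Y_{K'},\cdot)$ vanishes on a metabolizer of $H_1(Y_{K'})$.
\end{obstruction}

\subsection{Twisted polynomials}\label{polynomials}
The loops $a$ and $b$ agree in $\pi/\pi''$, so metabelian representations do not see the order of the summands in a sum. We go one central extension further, and then use twisted Alexander polynomials in the manner of \cite{KL}.

Let $\omega=e^{2\pi i/3}$ and $\Bbbk=\Q(\omega)$. This field splits the rational quaternions, so the binary tetrahedral group $G$ embeds in $SL_2(\Bbbk)$. Being finite, $G$ preserves a definite hermitian form on $U=\Bbbk^2$. It is the semidirect product of the quaternion group of order 8 with a cyclic group $\langle S\rangle$, where $S$ has eigenvalues $\omega$ and $\omega^2$. Moreover $G/\{\pm1\}=\F_4\rtimes\langle S\rangle$, with $S$ acting as a generator of $\F_4^\times$. Let $t$ act on $\F_4$ in the same way, and put
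$$V(K)=\Hom_{\Z[t^{\pm1}]}(\A(K),\F_4).$$

An element $x\in V(K)$ defines a homomorphism from $\pi/\pi''=\A(K)\rtimes\langle a\rangle$ to $G/\{\pm1\}$ with $a\mapsto S$. Since $Q_K$ is a homology circle, it has exactly two lifts $\pi\to G$, and they differ by $(-1)^\varepsilon$. Let $\alpha_x$ be the lift with $\alpha_x(a)=S$. Then
$$\alpha_x(b)=(-1)^{q(x)}S\qquad\text{for some }q(x)\in\Z/2.$$
Let $\Delta_K^x(t)$ be the order of $H_1(Q_K;U_t)$ for this representation. It is nonzero by lemma \ref{torsion}.

Fix a prime $\p$ not dividing $t^6-1$. The matrices $\pm tS-1$ and $t^2S^2-1$ are invertible at $\p$. So the circles $a$ and $b$ are acyclic at $\p$, and so is the Klein bottle $\partial Q_K$, in whose group $a^2$ is central. On $Q_{K\cdot L}$ the representation $\alpha_{(x,y)}$ restricts to $\alpha_x$ and $(-1)^{q(x)\varepsilon}\alpha_y$. Hence, up to factors prime to $\p$,
\begin{equation}\label{product}
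\Delta_{K\cdot L}^{(x,y)}(t)\doteq\Delta_K^x(t)\,\Delta_L^y\big((-1)^{q(x)}t\big),\qquad
\Delta_{K^*}^x(t)\doteq\Delta_K^x\big((-1)^{q(x)}t\big).
\end{equation}
The function $q$ adds under sums and is the same for $K$ and $K^*$.

Suppose now that $K$ bounds a smooth equivariant homology ribbon disk $D$, and that $\A(K)/2\cong\F_4^m$. Let $C\subset V(K)$ consist of the $x$ which factor through the Alexander module $\A(D)$ of the disk.

First apply \eqref{duality} with $U=\F_2$ at the prime $t^2+t+1$. Here too the circles and the Klein bottle are acyclic. Also $H_2(Q_K;U_t)=0$, because it is torsion and $Q_K$ is homotopy equivalent to a 2-complex. Thus $\eu(\partial X)=\eu(Q_K)=-m$. As $D$ is homology ribbon, $H_i(X,\partial X;U_t)=0$ for $i\le1$, so only $H_1$ contributes to $\eu(X)$. Hence $\A(D)/2$ is a quotient of $\F_4^m$ of length $m/2$, and $\dim C=m/2$.

Next let $x\in C$. Since $X$ is a homology circle, the construction of $\alpha_x$ can be carried out on $X$. So $\alpha_x$ extends over $X$, with torsion homology by lemma \ref{torsion}. As in the last paragraph, $-\eu_\p(\partial X)$ is the multiplicity of $\p$ in $\Delta_K^x$. By \eqref{duality} we obtain:

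\begin{obstruction}\label{obpoly}
Suppose that $\A(K)/2\cong\F_4^m$ and that $K$ bounds a smooth equivariant homology ribbon disk. Then $V(K)$ has a subspace $C$ of dimension $m/2$ such that, for all $x\in C$, every prime $\p=\p^*$ not dividing $t^6-1$ has even multiplicity in $\Delta_K^x$.
\end{obstruction}

\section{Constructing the examples}\label{examples}

\subsection{Genus one knots}\label{genusone}
Let $E_k$ be the two-bridge knot $C(2k,2k)$, so that $E_1$ is the figure-eight knot and $H_1(Y_{E_k})=\Z/(4k^2+1)$. It bounds a genus one surface made of two bands, with $k$ and $-k$ full twists.

Draw the standard diagram on $S^2$ with one twist region in each hemisphere, so that four strands cross the equator. Let $\rho$ be the half turn about the axis through two opposite ones of these four points, composed with reflection in $S^2$. This makes $E_k$ symmetric and exchanges the twist regions. If $\eta$ is a small circle about one band, then $\rho\eta$ is a small circle about the other.

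For a reversible knot $J$, tie $J$ into the first band with zero framing and make the symmetric change in the second. We call the resulting symmetric knot $E_k(J)$. For the appropriate choice of band it is the knot $K_{J,k}$ of \cite{HKL}. It has the following properties.
\begin{enumerate}
\item $\A(E_k(J))=\A(E_k)$, because $\eta$ has linking number zero with $E_k$.
\item $\eg(E_k(J))\le1$, because cutting the two bands is a symmetric pair of saddle moves leading to the standard symmetric unknot.
\item $E_k(J)$ is reversible, because $J$ is, and $E_k$ has a strong inversion preserving each of $\eta$ and $\rho\eta$.
\end{enumerate}
By (3), if $L$ is a sum of such knots and their inverses, then the underlying knot of $L\cdot rL$ is the ribbon knot $L\#-L$.

We calculate signatures for $k=1$. Lifts of $\eta$ and $\rho\eta$ generate $H_1(Y_{E_1})=\Z/5$, and $t$ acts by $\pm2$. A nontrivial character therefore takes values $\zeta^{\pm1}$ on the two lifts of $\eta$ and $\zeta^{\pm2}$ on those of $\rho\eta$, for some primitive fifth root of unity $\zeta$.

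By the satellite formula \cite{Li}, replacing a neighborhood of a curve $\gamma$ by the exterior of $J$ changes the signature invariant of a character $\theta$ by the Levine--Tristram signature $\sigma_J(\theta(\gamma))$. So replacing a summand $E_1$ or $rE_1$ of $K$ by $E_1(J)$ or $rE_1(J)$ leaves $\sigma_g(K,\chi)$ unchanged if $\chi$ is trivial on that summand. Otherwise the change is
\begin{equation}\label{satellite}
\pm2\big(\sigma_J(e^{2\pi i/5})-\sigma_J(e^{4\pi i/5})\big).
\end{equation}
For the torus knot $T(2,5)$ these two signatures are $-2$ and $-4$. If $J$ is the sum of $m$ copies of $T(2,5)$, then \eqref{satellite} equals $\pm4m$.

For correction terms we quote the following result. It is what the proof of \cite[Theorem 3.2]{HKL}, in Section 3.1 of that paper, establishes.

\begin{theorem}[Hedden--Kim--Livingston]\label{hkl}
There is an infinite set of integers $k$, with the numbers $4k^2+1$ pairwise coprime, and for each of them a sum $D_k$ of untwisted Whitehead doubles of the trefoil, such that the correction terms of the double branched cover of $E_k(D_k)\#E_k$ do not vanish on any metabolizer.
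\end{theorem}

\subsection{Surgery on the figure-eight knot}\label{surgery}
In this section $Q=Q_{E_1}$, and $\Omega\supset Q$ is the quotient by $\rho$ of the complement of the fixed points in $S^3$. The kernel of $\pi\to\pi_1(\Omega)=\Z/2$ is normally generated by the meridian, and it contains $ab^{-1}$.

\begin{lemma}\label{curve}
For every $n\ge0$ there is a knot $c\subset Q$ which bounds an embedded disk in $\Omega$, and which bounds an immersed disk in $Q\times I$ with Wall self-intersection represented by $n(a-b)\in\Z[\pi]$.
\end{lemma}

\begin{proof}
For $n=0$ take a small unknot. Given $c$, perform a crossing change along a framed arc in $Q$, chosen so that the new double point contributes $+a$. Call the result $c_1$. A crossing change along a short framed arc $\delta$ undoes this move and contributes $-a$.

Push fingers from the middle of $\delta$ across the image of $E_1$, avoiding $c_1$. Each finger changes the group element by a prescribed conjugate of the meridian or of its inverse. These loops preserve orientation and the ends of $\delta$ do not move, so the sign is unaffected. We thus reach a framed arc $\delta'\subset Q$ for which the crossing change contributes $-b$. Since $\delta'$ is isotopic to $\delta$ in $\Omega$ relative to $c_1$, the resulting knot is isotopic to $c$ in $\Omega$.
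\end{proof}

The preimage of $c$ in $S^3$ consists of unknots in two disjoint balls exchanged by $\rho$. So $\pm1$ surgery on $c$ turns $E_1$ into a symmetric knot $P_n$ in $S^3$.

The trace of the surgery on $Q$ is homotopy equivalent to $Q\vee S^2$, and it is also obtained from $Q_{P_n}\times I$ by adding one 2-handle. This gives an epimorphism $\pi_1(Q_{P_n})\to\pi$ preserving $a$ and $b$. By \cite[Theorem 5.2]{Wa}, applied with the involution $g\mapsto(-1)^{\varepsilon(g)}g^{-1}$, the sphere has intersection
$$\kappa=e_n+n(a-a^{-1}-b+b^{-1})\in\Z[\pi]$$
with itself, for some integer $e_n$. Let $M$ be a right $\Z[\pi]$-module with $H_2(Q;M)=0$. The homology sequence of the trace relative to $Q_{P_n}$ then reads
\begin{equation}\label{sequence}
0\to M/M\kappa\to H_1(Q_{P_n};M)\to H_1(Q;M)\to0.
\end{equation}
Taking $M=\Z$ shows that $e_n=\pm1$. Taking $M=\Z[t^{\pm1}]$ shows that $\A(P_n)=\A(E_1)$. The module $\A(E_1)/2$ has four elements and $t^2$ acts on it with order three, so it is $\F_4$. Thus $V(P_n)=\F_4$, and the representations $\alpha_x$ for $P_n$ are pulled back from $\pi$.

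The group $\pi'$ is free on two generators whose commutator is the longitude. If $x\ne0$, they map to non-commuting elements of the quaternion group, so the longitude maps to $-1$. Therefore
\begin{equation}\label{q}
q(x)=1\quad\Longleftrightarrow\quad x\ne0.
\end{equation}
It follows that $\kappa$ acts on $U_t$ as $e_n$ if $x=0$, and as $e_n+2n(tS-t^{-1}S^{-1})$ if $x\ne0$. With $p_n(t)=e_n+2n(t-t^{-1})$, the sequence \eqref{sequence} gives
\begin{equation}\label{marker}
\Delta_{P_n}^0\doteq\Delta_{E_1}^0,\qquad
\Delta_{P_n}^x\doteq p_n(\omega t)\,p_n(\omega^2t)\,\Delta_{E_1}^x\quad(x\ne0).
\end{equation}

For $n\ge1$ the discriminant $16n^2+1$ of $p_n$ is positive and not a square, so $p_n$ is irreducible over $\Bbbk$. Its roots are the real solutions of $r-r^{-1}=-e_n/2n$. Hence the polynomials $p_n(\pm\omega^jt)$, for $n\ge1$ and $j=1,2$, generate distinct primes, none dividing $t^6-1$. Each of them is fixed by $*$. We discard the finitely many $n$ for which one of these primes divides some $\Delta_{E_1}^x(\pm t)$. The remaining $P_n$, renumbered, are the knots of theorem \ref{free}; below we keep their original indices.

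\section{Applying the obstructions}\label{proofs}

\subsection{Proof of theorem \ref{genus}}
Fix $n$, and let $l$ be $n$ or $n-1$. For a positive integer $m$, let $J_i$ be the sum of $2^im$ copies of $T(2,5)$, and put
$$A_i=E_1(J_i),\qquad K=A_1\cdots A_n\cdot rA_1\cdots rA_l.$$
Then $\eg(K)\le2n$ by section \ref{genusone}. If $l=n$ then $K$ is ribbon, and it has the same underlying knot as the equivariantly slice knot $(A_1\cdots A_n)\cdot(A_1\cdots A_n)^*$. If $l=n-1$ then $K$ is concordant to $A_n$, which has genus one and determinant 5, so $g_4(K)=1$.

Let $K^0$ be the knot obtained by taking every $J_i$ to be the unknot. Let $B$ be the maximum of the finitely many numbers $|\sigma_g(K^0,\chi)|$ with $g<n$, and choose $m$ with $8m>B+6n$.

Suppose that a surface as in the theorem has genus $g<n$. Then $H_1(Y_K)=\F_5^{n+l}$ has dimension greater than $2g$, and obstruction \ref{obsig} provides an eigenvector $\chi$. The element $t$ acts by one and the same scalar on all the summands $A_i$. By \eqref{reversal} it acts by the opposite scalar on all the $rA_i$. So $\chi$ is trivial on all the $A_i$ or on all the $rA_i$. By \eqref{satellite},
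$$\sigma_g(K,\chi)-\sigma_g(K^0,\chi)=\sum_{i\in I}\pm\,2^{i+2}m$$
for some nonempty set $I\subset\{1,\dots,n\}$. The powers of 2 are distinct, so the sum is a nonzero multiple of $8m$. Hence $|\sigma_g(K,\chi)|\ge8m-B>6g$, a contradiction. \qed

\subsection{Proof of theorem \ref{smooth}}
For $k$ as in theorem \ref{hkl}, put
$$T_k=E_k(D_k)\cdot E_k^*,\qquad R_k=T_k\cdot rT_k.$$
Whitehead doubles are reversible, so $R_k$ is a symmetric ribbon knot.

The knot $D_k$ has Alexander polynomial one, so it has a locally flat concordance to the unknot, with a normal bundle \cite{FQ}. Apply this concordance to the knotted band of $E_k(D_k)$, inside a ball disjoint from its image under $\rho$, and apply its image under $\rho\times\mathrm{id}$ to the other band. Doing so in both $T_k$ and $rT_k$ gives an equivariant locally flat concordance from $R_k$ to $(E_k\cdot E_k^*)\cdot r(E_k\cdot E_k^*)$. The last knot is equivariantly slice. Hence every sum of the $R_k$ is topologically equivariantly slice.

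Write a nonempty sum of distinct knots $R_k$ as $K'\cdot K''$, where $K'=T_k$ is the first factor. Put $N=4k^2+1$. Then $t$ acts on $H_1(Y_{T_k})=(\Z/N)^2$ as an integer $j$ with $j^2\equiv-1\pmod N$. By \eqref{reversal} it acts on $H_1(Y_{rT_k})$ as $-j$. Choose an integer $u$ which is inverse to $2j$ modulo $N$ and is divisible by the determinants of the other knots $R_{k'}$ in the sum. The polynomial $u(t+j)$ acts as the identity on $H_1(Y_{K'})$ and as zero on $H_1(Y_{K''})$. By obstruction \ref{obd} and theorem \ref{hkl}, the sum is not smoothly equivariantly slice. \qed

\subsection{Proof of theorem \ref{free}}
Let $K=L_1\cdots L_m$ be a nonempty reduced word. Put $\delta_i=0$ if $L_i=P_{n_i}$ and $\delta_i=1$ if $L_i=P_{n_i}^*$, and let $I_n=\{i: n_i=n\}$. Suppose that $K$ bounds a disk as in the theorem, and let $C\subset V(K)=\F_4^m$ be given by obstruction \ref{obpoly}.

For $v\in\F_4$ write $\bar v=v^2$ and $|v|=v\bar v\in\F_2$, so that $|v|=1$ exactly when $v\ne0$. By \eqref{product}, \eqref{q} and \eqref{marker}, each letter with $x_i\ne0$ contributes to $\Delta_K^x$ the factor
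$$p_{n_i}\big((-1)^{\nu_i}\omega t\big),\qquad \nu_i=\delta_i+\sum_{j<i}|x_j|,$$
and the primes $p_n(\pm\omega t)$ occur in no other way. Both signs must occur with even multiplicity. So for all $n$ and all $x\in C$,
\begin{equation}\label{parity}
\sum_{i\in I_n}|x_i|=0,\qquad \sum_{i\in I_n}|x_i|\Big(\delta_i+\sum_{j<i}|x_j|\Big)=0.
\end{equation}
We show that these equations force $C$ to come from a pairing of the letters. The first three steps are a signed version of a case of the Gleason--Pierce theorem on divisible self-dual codes.

{\sl Step 1.} Polarizing the first equation and rescaling by $\F_4$ gives $\sum_{i\in I_n}x_i\bar y_i=0$ for all $x,y\in C$. The projection $C_n$ of $C$ to $\F_4^{I_n}$ is thus isotropic for the standard hermitian form, and $\dim C_n\le|I_n|/2$. Since $\dim C=m/2$, it follows that $C=\bigoplus C_n$ and $C_n=C_n^\perp$.

{\sl Step 2.} Let $x,y,w\in C_n$ and substitute $rx+sy+uw$ into the second equation. The result is a polynomial in $r,s,u$ which vanishes on $\F_4^3$. So it becomes zero after reduction by $r^4=r$, $s^4=s$, $u^4=u$. The cubic $|rx_i+sy_i+uw_i|$ has no term $rsu$. Hence the reduced coefficient of $rsu$ comes only from the monomials $r^4su$, $rs^4u$ and $rsu^4$. By isotropy, the coefficient of $r^4su$ is
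$$\sum_{i\ne j}(y_i\bar x_i)(w_j\bar x_j)=\sum_iy_iw_i\bar x_i^2=\sum_ix_iy_iw_i.$$
The other two monomials have the same coefficient. Therefore $\sum x_iy_iw_i=0$.

{\sl Step 3.} By steps 1 and 2, the vector $(\bar x_i\bar y_i)_i$ lies in $C_n^\perp=C_n$ whenever $x,y\in C_n$. Take $x\ne0$ with minimal support. Then this vector is a multiple of $x$, which means that $y$ is proportional to $x$ on the support of $x$. So $C_n$ is the direct sum of $\F_4x$ and a subspace supported on the remaining coordinates. Both summands are self-dual in their own coordinates, so the support of $x$ has two elements. Repeating the argument, we find a basis of $C$ whose supports partition the letters into pairs, each pair lying in a single $I_n$.

{\sl Step 4.} For the basis vector with support $\{i,j\}$, the second equation in \eqref{parity} reads $\delta_i+\delta_j+1=0$. Thus paired letters are inverse to each other. Suppose that a pair with a different value of $n$ had exactly one letter between $i$ and $j$. For the sum of the two basis vectors, the same equation would read $\delta_i+\delta_j=0$. So pairs with different values of $n$ do not interleave.

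Choose a pair $i<j$ with $j-i$ least. The word is reduced and $L_i,L_j$ are inverse letters, so some letter between them has a different value of $n$. By step 4 its partner also lies between them, contradicting minimality. Hence the disk does not exist.

Finally, let $P$ and $P'$ be distinct members of the family. If $P\cdot P'$ and $P'\cdot P$ were equivariantly isotopic, then the reduced word $P\cdot P'\cdot P^*\cdot P'^*=(P\cdot P')\cdot(P'\cdot P)^*$ would have the form $L\cdot L^*$. It would then bound an equivariant homology ribbon disk, which we have just excluded. \qed

\end{document}
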